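# Bentley's deletion gives $k$-d trees linear depth, unless it tosses a coin

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-d tree stores points by cutting space along each coordinate in turn. In Bentley's 1975 deletion algorithm, a deleted point is replaced by a point of its right subtree whenever there is one. We prove that, under a long sequence of random insertions and deletions, this rule drives a tree of about $n$ points to average depth $\Theta(n)$, the worst possible order. If the side is instead chosen by a fair coin, the average depth is at most polylogarithmic, without any rebalancing. The proof of the second result follows all cells of a given depth together, and shows that the sum of their squared volumes contracts from one level to the next.

## 1 Introduction

### 1.1 Background

The $k$-d tree of Bentley [1] is one of the basic data structures for multidimensional search; see [15] for a survey. When it is built from $n$ random insertions, it has the shape of a random binary search tree, and its average depth is asymptotic to $2\log n$.

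Interleaving insertions with deletions destroys this description, even for ordinary binary search trees. Jonassen and Knuth [11] found that the case of three keys already requires an intricate analysis. Eppinger's simulations [8] indicated that Hibbard's one-sided deletion [10] degrades large trees, while a symmetric version does not. Culberson and Munro [3, 4] conjectured that one-sided deletion leads to depth of order $\sqrt n$, and proved this when each deleted key is reinserted. Further experiments appear in [5].

The same question has been open for $k$-d trees since their introduction. Bentley's algorithm is one-sided. He warned that this could unbalance the tree, and suggested alternating or randomizing the side. Later guarantees were obtained by changing the structure, through partial rebuilding [2, 14] or random cutting directions [6, 7]. For the original structure, we know of no bound on the long-run depth beyond the trivial orders $\log n$ and $n$, for either rule. We show that the one-sided rule attains the upper extreme, and that the randomized rule is within a polylogarithmic factor of the lower one.

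### 1.2 The model

Fix $k\ge2$. A *node* is a finite word $v$ on $\{0,1\}$. It has depth $|v|$, left child $v0$, right child $v1$, and *direction* $i(v)=1+(|v|\bmod k)$.

A $k$-d tree is a finite prefix-closed set of nodes, called *present*, each holding a point of its *cell*. The cell of the root is $(0,1)^k$. The *cut* $X_v$ of a present node $v$ is coordinate $i(v)$ of its point. It splits the cell $C_v$ into two open boxes $C_{v0}$ and $C_{v1}$. The points in the subtree of $v$ are exactly the stored points lying in $C_v$.

**Insertion.** A new point is placed at the absent node whose cell contains it.

**Deletion.** The node $v$ holding the point is *vacated*, as follows. If $v$ is a leaf, it is removed. Otherwise we choose a nonempty subtree, left or right, and find its point closest to $X_v$ in direction $i(v)$. The node $v$ *takes* this point, and the node that held it is vacated in turn.

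When both subtrees are nonempty, the *one-sided rule* chooses the right one, and the *fair rule* tosses an independent fair coin. Under both rules:

- points move only towards the root;
- a cut that moves sweeps an open slab of its old cell containing no point;
- the cut of $v$ can move only if the deleted point is held by $v$ or by an ancestor of $v$.

**Random updates.** Points are born at rate $n$, uniformly in $(0,1)^k$, and have independent exponential lifetimes of mean $1$. They are inserted at birth and deleted at death. The tree is empty infinitely often, so the process has a unique stationary version, which we index by $\mathbb R$. Its number of points is Poisson with mean $n$.

### 1.3 Main results

Let $I_n$ be the sum of the depths of the points in the stationary tree. Thus $I_n/n$ measures the average cost of a successful search.

**Theorem 1.1.** *Under the one-sided rule, there is $c=c(k)>0$ such that, for large $n$,*
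$$\mathbb P(I_n\ge cn^2)\ge 1-e^{-cn}.$$
*In particular, $\mathbb E[I_n]/n=\Theta(n)$.*

**Theorem 1.2.** *Under the fair rule, there is an absolute constant $A$ such that, for $n\ge n_0(k)$,*
$$\mathbb E[I_n]/n\le(\log n)^{A}.$$

Both behaviours appear after polynomially many updates; see Remark 4.4. The algorithms only compare coordinates, so the uniform law may be replaced by any law with independent atomless coordinates.

### 1.4 Proof strategy and discussion

As Culberson and Munro [3, 4] do in one dimension, we view the cuts as moving particles. In a binary search tree, a node with one child can be spliced out, so particles that collide merge. In a $k$-d tree, splicing would change the directions of all descendants. Colliding particles push each other instead.

Under the one-sided rule, the cuts of the leftmost branch drift to the right and jam against the boundary of the cube. A path-counting argument shows that the jam contains order $n$ cuts.

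For the fair rule, we study the sum of the squared volumes of the cells at depth $j$. Féray and Teyssier [9] use such a sum to follow all components of a random partition together, in their analysis of Aldous' chain on cladograms. Here we need it to contract as $j$ grows, so we must show that lopsided cuts are rare. A face of a cell can be pushed inwards very fast, but it moves outwards essentially only through its own coin tosses. We therefore build a potential that every push decreases, and that is strongly concave when the cut is near a face. Its mean drift vanishes at stationarity, which limits the frequency of lopsided cuts. We turn the motion of a cut into an approximate martingale with a corrector, a standard tool for walks in random environments (see [12]).

Theorem 1.1 is sharp up to constants. The exponent we obtain in Theorem 1.2 is very large. We expect the true order to be $\log n$, but we do not prove this. We also do not treat the variant in [15] that swaps the two subtrees when the right one is empty.

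Throughout, $n$ is a large integer and implicit constants depend only on $k$.

## 2 The one-sided rule jams the leftmost branch

### 2.1 Paths with few falls

Fix a direction $i$. The *position* of a point is $n$ times its $i$-th coordinate. For $s\in\mathbb Z$, *slot* $s$ is the time interval $[s,s+1)$.

A *witness* of slot $s$ is a point that is born in $[s-1,s)$, is alive at time $s+1$, and has all its other coordinates below $1/2$. The positions of the witnesses form a Poisson process on $(0,n)$ of intensity $\kappa=2^{1-k}(e^{-1}-e^{-2})$. These processes are independent for different slots.

A *path* is a right-continuous step function of time that follows the positions of a sequence of distinct points, each alive while it is followed. Its downward jumps are called *falls*. We require the open interval crossed by a fall to contain at most one witness of the current slot.

**Lemma 2.1.** *There are $\varepsilon\in(0,1/2)$ and $c>0$ such that the following holds for each $s\in\mathbb Z$, with probability at least $1-e^{-cn}$. Every path within the time interval $[s,s+7n]$ that has at most $\varepsilon n$ falls lasts less than $6n$, and ends at most $n/4$ below its starting position.*

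*Proof.* Mark the first and last slots of the path, and each slot containing a fall. At most $Q=\varepsilon n+2$ slots are marked. The maximal stretches of unmarked slots are called *runs*. The path is nondecreasing on each run.

The *skeleton* of the path records the marked slots, and the integer parts of its positions on entering and leaving them. Let $D$ be the total size of the negative increments of this integer sequence. Its positive increments then sum to at most $D+n$.

By taking differences, we encode a skeleton with at most $3Q$ integers whose absolute values sum to at most $9n+2D$. Put $\lambda=\kappa/200$. Since $\sum_{z\in\mathbb Z}e^{-\lambda|z|}$ is finite, the number of skeletons with a given $D$ is at most
$$C^Qe^{\lambda(9n+2D)}.\tag{2.1}$$
We bound in two ways the probability that a given skeleton is realized.

*Falls.* An increment $-d<0$ can occur only in a marked slot. The falls in that slot then cover a prescribed interval of length $d-1$. Each fall covers at most three witnesses, endpoints included. Hence a prescribed Poisson variable of mean at least $\kappa(D-Q)$ is at most $3Q$. This has probability at most
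$$e^{4Q-\kappa D/2}.\tag{2.2}$$

*Runs.* Consider a run of duration $t$ and increment $d$. Let $x_1$ be the point followed at its start, and let $x_{a+1}$ be the point followed when $x_a$ dies. Stop at the first point $x_h$ that outlives the run. These points have increasing positions in a prescribed interval of length $d+1$.

By the multivariate Mecke formula [13, Theorem 4.4], the expected number of tuples of distinct Poisson points in a set is the product intensity of that set. At a given time, live points have unit intensity in position and exponential residual lifetimes. The expected number of such sequences is therefore at most
$$\sum_{h\ge1}\frac{(d+1)^h}{h!}\,\mathbb P(\mathrm{Gamma}(h)\ge t)\le\sum_{h\ge1}\frac{(d+1)^h}{h!}2^he^{-t/2}\le e^{2(d+1)-t/2}.$$
Different runs use different points, so the same formula lets us multiply these bounds. If the path lasts at least $6n$, its runs last at least $6n-Q$ in total. The probability is then at most
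$$e^{2(D+n)-3n+3Q}.\tag{2.3}$$

By (2.1) and (2.2), the skeletons with $D\ge n/5$ have total probability at most $C_1^Q\sum_{D\ge n/5}e^{-\kappa D/4}$. By (2.1) and (2.3), those with $D<n/5$ and duration at least $6n$ have total probability at most $C_1^Qe^{-n/2}$. Both bounds are exponentially small if $\varepsilon$ is small enough. Finally, the net descent of a path is at most $D+1$. ∎

### 2.2 Proof of Theorem 1.1

Outside an event of exponentially small probability, the following statements hold in every direction. The conclusion of Lemma 2.1 holds for every integer $s\in[-6n^2,0]$. Each of these slots has at least two witnesses above position $9n/10$, and at least $\kappa n/4$ witnesses below position $n/2$. The latter lie in the cube $B=(0,1/2)^k$.

Let $v_j=0^j$ and $t_j=-6n(n-1-j)$. We prove by induction on $j\le\varepsilon n$ that, throughout $[t_j,0]$, the node $v_j$ is present and $X_{v_j}>1/2$.

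By the induction hypothesis, the cells of $v_0,\dots,v_j$ contain $B$ throughout $[t_{j-1},0]$. In particular, these nodes are present.

Fix $t\in[t_j,0]$ and go backwards in time. Follow the point held by $v_j$ until the last leftward move of its cut. Before that move, follow $v_{j-k}$ in the same way, then $v_{j-2k}$, and so on. Stop on reaching time $t-6n$, or a leftward move of a node of depth less than $k$.

Read forwards, this is a path in direction $i(v_j)$ with at most $j$ falls. Its points are distinct, since each new point comes from below the current node, while the earlier ones are dead or at least as high in the tree. To check the condition on falls, suppose that $v_h$ moves left. Its right subtree was then empty. So the only point of its old cell strictly between its new cut and the old cut of $v_{h-k}$ is the point that $v_h$ held. Every witness with a position in this interval lies in that cell, so there is at most one.

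By Lemma 2.1, the path does not reach time $t-6n$. It therefore starts at a leftward move of a node of depth less than $k$. The argument just given shows that at most one witness lies above its starting position, which is thus at least $9n/10$. Lemma 2.1 now gives $X_{v_j}(t)\ge9/10-1/4>1/2$, completing the induction.

At time $0$, the cube $B$ contains at least $\kappa n/4$ points, and all of them have depth greater than $\varepsilon n$. This proves the lower bound. The upper bound on $\mathbb E[I_n]$ holds because $I_n$ is at most the square of the number of points. ∎

## 3 A walker among points that are born and die

In the rest of the paper, we set
$$\ell=(\log n)^2,\qquad T=\ell^6,\qquad J=\lceil\ell^{69}\rceil,\qquad r=\ell^{77},\qquad m=r^5.$$
A quantity is *negligible* if it is $O(n^{-a})$ for every $a$. An event is negligible if its probability is. The variables we integrate have polynomially bounded second moments, so negligible events contribute negligible amounts. By Markov's inequality, the same is true of conditional expectations, outside a negligible event.

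Consider a circle of length $L\in[m,n]$. Points are born on it at rate $1$ per unit length, die at rate $1$, and carry independent fair signs. A *walker* sits on a live point. When this point dies, the walker jumps to the nearest live point in the direction of its sign. If there is none, it stops forever.

We lift the position $\xi(t)$ of the walker to $\mathbb R$, with $\xi(0)=0$. Walkers that use the same points and signs never cross. The *state* $\omega$ is the set of live points seen from the walker. It is *sparse* if every arc of length $1$ contains at most $\ell$ points.

**Lemma 3.1.** *Let $\sigma$ and $\tau$ be the sign and the death time of the walker's initial point. Uniformly over $L$ and over sparse initial states $\omega$:*

*(a) $\mathbb E_\omega[\xi(2T)-\xi(T)]$ is negligible;*

*(b) $\mathbb E_\omega[\sigma\mathbf 1_{\{\tau\le T\}}\,\xi(2T)]\ge\ell^{-18}$.*

*Proof.* Call the initial points other than the walker's *old*. The *fresh system* is obtained by erasing them. It is independent of their lifetimes, and its law is invariant under reflection. Outside a negligible event, every arc of length $\ell$ contains a live point of the fresh system throughout $[1,2T]$. Jumps during that period then have length at most $\ell$. A walker jumps at rate at most $1$.

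(a) Let $\beta(\omega)$ be the mean of the two jumps available in state $\omega$, with $\beta=0$ for a stopped walker. The function $u_t(\omega)=\mathbb E_\omega[\beta(\omega_t)]$ is odd under reflection and bounded by $n$. Let $U_t$ be the supremum of $|u_t|$ over sparse states.

Put $H=4\log\ell$ and $s=H+\ell$. Let $E$ be the event that $\tau>H$ and that all old points within distance $2\ell^2$ die before time $H$. There are at most $5\ell^3$ such points, so $\mathbb P_\omega(E)\ge\ell^{-4}/2$.

On $E$, up to a negligible event, the fresh walker stays within distance $2\ell^2$ until time $s$, and all old points are dead by then. The two systems then have the same state at time $s$. Given $E$, the fresh state still has a symmetric law. Hence $\mathbb E_\omega[u_t(\omega_s);E]$ is negligible.

The state $\omega_s$ is sparse outside a negligible event, so
$$U_{t+s}\le(1-\ell^{-4}/2)\,U_t+\text{negligible}.$$
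Iterating at least $\ell^5/2$ times shows that $U_t$ is negligible for $t\ge T$. The expectation in (a) equals $\int_T^{2T}u_t(\omega)\,dt$.

(b) Let $\xi^\pm$ be the walker with $\sigma$ set to $\pm1$. The expectation in (b) equals
$$\tfrac12\,\mathbb E_\omega\big[\mathbf 1_{\{\tau\le T\}}(\xi^+(2T)-\xi^-(2T))\big],\tag{3.1}$$
and the integrand is nonnegative. Condition on $\tau=t\in[9\log\ell,\,9\log\ell+1]$. This range has probability at least $\ell^{-9}/2$.

In the fresh system, the points alive just after time $t$ form a homogeneous Poisson process of intensity at most $1$. Start a walker from each of them. For a gap $G$ between consecutive points, let $\Delta_G$ be the distance at time $2T$ between the walkers started at its ends. Outside a negligible event, $\sum_G\Delta_G=L$ and each walker travels at most $4\ell^7$, so $0\le\Delta_G\le9\ell^7$.

Let $G_0$ be the gap containing $0$, and put $\eta=\ell^{-8}$. The expected number of gaps shorter than $\eta$ is at most $\eta L$. By rotation invariance,
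$$\mathbb E[\Delta_{G_0}]=\frac1L\,\mathbb E\sum_G|G|\,\Delta_G\ge\eta(1-9\ell^7\eta)-\text{negligible}\ge\eta/2.$$

At most $11\ell^8$ old points lie within distance $5\ell^7$ of $0$. With probability at least $1/2$, independently of the fresh system, they all die before time $t$. In that case $\xi^+(2T)-\xi^-(2T)=\Delta_{G_0}$, outside a negligible event. Thus (3.1) is at least a constant times $\ell^{-17}$. ∎

## 4 Analysis of the fair rule

### 4.1 Large cells move slowly

The *mass* of a region is $n$ times its volume. For a present node $v$, let $a_v(t)$ and $b_v(t)$ be the masses of $C_{v0}$ and $C_{v1}$ at time $t$, and let $W_v(t)=a_v(t)+b_v(t)$. For an absent node, all three are $0$.

We work on the time window $[-2T,2T]$. **When no time is indicated, these masses are taken at time $-2T$.** A present node $v$ of depth at most $J$ is

- *large* if $W_v\ge2m$;
- *thin* if $\min(a_v,b_v)\le r$;
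- *crowded* if $v$ or one of its ancestors is thin.

A *$v$-unit* in direction $i$ is the side length of $C_v$ in that direction at time $-2T$, divided by $W_v$. A slab of $C_v$ that is one unit thick has mass $1$. If $u$ is an ancestor of $v$, a $u$-unit is at most a $v$-unit.

Outside a negligible event, the following statements hold throughout the window.

- **(G1)** A box of mass $w$ contains at most $2w+\ell/2$ live points, and at least one if $w\ge\ell$. Boxes may wrap around modulo $1$.
- **(G2)** Every point alive in the window has lifetime less than $T$.
- **(G3)** For each node, at most $5T$ points die while held by that node.

For (G1), approximate boxes and times by a grid of polynomial size, and apply Poisson tail bounds. Statement (G2) is a union bound. For (G3), the count at each node is dominated by a Poisson variable of mean $4T$, and the expected number of nodes that appear is $O(nT)$. We assume (G1)–(G3) in all pathwise arguments.

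**Lemma 4.1.** *If $|v|\le J$, then $W_v(t)\le W_v+o(r)$ throughout the window. If $v$ is large, it remains present. Each move of its cut or of one of its faces is then $O(\ell)$ $v$-units, and their total displacement is $O(J\ell^7)=o(r)$ $v$-units.*

*Proof.* By (G3), only $O(JT)$ updates move the cut or a face of $v$. Such an update adds no point to the subtree of $v$, and removes at most one. The symmetric difference of the old and new cells is a union of $O(1)$ boxes, so it has mass $O(\ell)$ by (G1). Likewise, the slab swept by a cut and the cell of a newly created node have mass at most $\ell$. The claims follow, since $J\ell^7=o(r)$ and $r=o(m)$. ∎

### 4.2 Comparing a cut with a walker

Give each pair $(u,x)$ of a node and a point an independent fair sign $\sigma(u,x)$. If $x$ dies while held by $u$, this sign serves as the coin of $u$, with $+1$ meaning right. All other coins are tossed separately. Let $\mathcal F_t$ be the history up to time $t$, where the signs of a point are revealed at its death.

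Let $Y_u(t)$ be the projection of $C_u$ at time $t$ onto the coordinates other than $i(u)$. When $W_u(t)\ge m$, we define the *walker of $u$ started at time $t$*. It starts on the point held by $u$ and uses the signs $\sigma(u,\cdot)$. It moves in coordinate $i(u)$, modulo $1$, among all points whose other coordinates lie in the fixed box $Y_u(t)$. After scaling by $L=n\operatorname{vol}Y_u(t)\in[m,n]$, this is the walker of Section 3. By (G1), its initial state is sparse.

The *corrected cut* $Z_u(t)$ is the expected position of this walker at time $t+T$, given $\mathcal F_t$. It is a function of the tree at time $t$.

For a large node $u$, let $\xi_u$ and $\xi'_u$ be its walkers started at times $0$ and $T$. Thus $Z_u(T)=\mathbb E[\xi'_u(2T)\mid\mathcal F_T]$. We compare this with
$$M_u=\mathbb E[\xi_u(2T)\mid\mathcal F_T].$$
Outside a negligible event, both walkers make $O(T)$ jumps of $O(\ell)$ units. Hence
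$$|Z_u(0)-X_u(0)|+|M_u-X_u(0)|+|Z_u(T)-X_u(T)|=O(\ell^7)\ \text{$u$-units}.\tag{4.1}$$
Moreover, by Lemma 3.1(a),
$$\mathbb E[M_u\mid\mathcal F_0]-Z_u(0)\ \text{is negligible}.\tag{4.2}$$

**Lemma 4.2.** *Let $u$ be large, with $b_u>r$. Outside a negligible event, in $u$-units,*
$$\mathbb E\big[(M_u-Z_u(T))_+\mid\mathcal F_{-2T}\big]\le\frac{C}{W_u}\big(\ell^{30}+r^4\mathbf 1_{\{u\text{ crowded}\}}\big).$$
*If $u$ is large and $a_u>r$, the same bound holds for $(Z_u(T)-M_u)_+$.*

*Proof.* By symmetry and Jensen's inequality, it suffices to bound the conditional mean of $(\xi_u(2T)-\xi'_u(2T))_+$. Let $\zeta$ equal $X_u$ on $[0,T]$ and $\xi'_u$ on $[T,2T]$.

For a reference time $t\le0$ and a distance $d\le r$, let $Y^+$ and $Y^-$ be obtained by moving every face of $Y_u(t)$ outwards and inwards by $d$ units. The *strip* is the region where coordinate $i(u)$ is within $d$ units of $X_u(t)$, modulo $1$, and the other coordinates lie in $Y^+$. Its *rim* $K_u(t,d)$ is the part where the other coordinates lie outside $Y^-$. The rim has mass $O(d^2/W_u)$.

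*Step 1: a pathwise comparison.* Say that the motion is *confined* if $Y^-\subset Y_u\subset Y^+$ on $[0,T]$, and $\zeta$ and $\xi_u$ stay within $d$ units of $X_u(t)$ on $[0,2T]$. Confinement gives $\xi_u-\zeta\le2d$. We claim that $\zeta\ge\xi_u$ if, in addition, no point alive during $[0,2T]$ lies in the rim.

Both paths sit on points of the strip, and $\xi_u$ never jumps over a live point of the strip. Nor does $\zeta$ jump leftwards over one. Before time $T$, such a point would lie in the slab swept by the cut, and after time $T$ the path $\zeta$ is itself a walker. It remains to check that $\zeta$ moves left only when its point $x$ dies with $\sigma(u,x)=-1$.

By Lemma 4.1, the right subtree of $u$ stays nonempty. So the only other possibility is that an ancestor takes $x$. If that ancestor has a direction other than $i(u)$, its cut moves onto $x$. The projection of $x$ then leaves $Y_u$, so $x$ lies in the rim, which is excluded. If the ancestor has direction $i(u)$, then $x$ is extremal in that direction within the subtree of $u$. The left subtree of $u$ is then empty, and $\zeta$ moves right. This proves the claim.

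*Step 2: the general bound.* Take $(t,d)=(-2T,r)$. The motion is confined by Lemma 4.1. By (G2), the relevant points are born after time $-2T$, and one of them lands in the rim with probability $O(Tr^2/W_u)$. The mean is therefore $O(Tr^3/W_u)=O(r^4/W_u)$.

*Step 3: nodes that are not crowded.* Let $w$ be $u$, or one of the at most $2k$ ancestors whose cuts form the faces of $C_u$. Both subtrees of $w$ stay nonempty. As in Step 1, any point taken from $w$ during $[-T,T]$ must lie in $K_w(-2T,r)$. Such a point is born after time $-2T$, and never returns to $w$.

Let $E$ be the event that one of these rims receives two births during the window. It has conditional probability $O((Tr^2/W_u)^2)$. Since $W_u\ge r^5$, its contribution to the mean is
$$O(T^2r^5/W_u^2)=O(\ell^{12}/W_u).$$

Off $E$, each of these nodes moves at most $5T+1$ times during $[-T,T]$. The motion is then confined for $(t,d)=(-T,\ell^8)$. The corresponding rim is $\mathcal F_{-T}$-measurable, and the points alive during $[0,2T]$ are born after time $-T$. Step 1 therefore gives a contribution $O(\ell^8\cdot T\ell^{16}/W_u)=O(\ell^{30}/W_u)$. ∎

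### 4.3 A potential that detects lopsided cuts

**Proposition 4.3.** *For $p\in\{3,4\}$, $R\ge r$ and $j\le J$,*
$$\mathbb E\sum_{|v|=j}W_v^{p-1}\mathbf 1_{\{\min(a_v,b_v)\le R\}}\le CR\,\ell^{36}\Big(m^{p-1}n+\mathbb E\sum_{|v|=j}W_v^{p-2}\big(\ell^{30}+r^4\mathbf 1_{\{v\text{ crowded}\}}\big)\Big).$$

*Proof.* Put $\theta(x)=R(1-e^{-x/R})$ and
$$g(a,b)=(a+b)^p-2ab\,(a+b)^{p-2}+(a+b)^{p-1}\big(\theta(a)+\theta(b)\big).$$
For a node $v$, let $z$ list the coordinates of its $2k$ faces and of its cut. The masses of the two child cells are polynomials $a(z)$ and $b(z)$. Set $f(z)=g(a(z),b(z))$.

Each face lies on the boundary of the cube or on the cut of a fixed ancestor. Let $\mathbf Z(t)$ be the vector obtained from $z$ by replacing each cut $X_u$, including $X_v$, with $Z_u(t)$. Define $\mathbf M$ in the same way from the $M_u$.

If $W_v(t)\ge m$, let $F_v(t)$ be $f(\mathbf Z(t))$ truncated to $[0,3W_v(t)^p]$. Otherwise let $F_v(t)=0$. By stationarity,
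$$\mathbb E\sum_{|v|=j}\big(F_v(T)-F_v(0)\big)=0.\tag{4.3}$$

Cells of equal depth are disjoint, so their masses sum to at most $n$. By Lemma 4.1, the nodes that are not large contribute at most $Cm^{p-1}n$ to (4.3). They also contribute at most this amount to the left side of the proposition.

Now fix a large node $v$, write $W=W_v$, and use $v$-units. By Lemma 4.1 and (4.1), the vectors $\mathbf Z(0)$, $\mathbf Z(T)$ and $\mathbf M$ lie in a box of radius $o(r)$ around the value of $z$ at time $-2T$. On this box, $a=a_v+o(r)$ and $b=b_v+o(r)$. The first derivatives of $a$ and $b$ are $O(1)$, and their second derivatives are $O(1/W)$. At the arguments $a$ and $b$, we have $0<\theta'\le1+o(1)$ and $-o(r)\le\theta(x)\le x$. In particular, the truncation has no effect.

*Step 1: pushes decrease the potential.* On the box, differentiation gives
$$(p/2-1-o(1))\,W^{p-1}\le\partial_ag,\ \partial_bg\le CW^{p-1}.$$
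Moving a face inwards either decreases one of $a,b$, or multiplies both by a factor less than $1$. In each case $f$ decreases. If $a_v\le r$, then
$$\partial_ag-\partial_bg=(a+b)^{p-1}\Big(-2\,\frac{b-a}{a+b}+\theta'(a)-\theta'(b)\Big)<0,$$
so $f$ also decreases when the cut moves right. Symmetrically, if $b_v\le r$, it decreases when the cut moves left.

Change $\mathbf M$ into $\mathbf Z(T)$ one coordinate at a time. Only the following changes can increase $f$:

- an outward move of a face;
- a leftward move of the cut, when $b_v>r$;
- a rightward move of the cut, when $a_v>r$.

Lemma 4.2 applies to each of them. For a face on the cut of $u$, this is because the child cell of $u$ containing $C_v$ has mass at least $W>r$. Also $W_u\ge W$, and $v$ is crowded whenever $u$ is. Hence
$$\mathbb E[f(\mathbf Z(T))-f(\mathbf M)\mid\mathcal F_{-2T}]\le CW^{p-2}\big(\ell^{30}+r^4\mathbf 1_{\{v\text{ crowded}\}}\big).\tag{4.4}$$

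*Step 2: the coin produces a drift.* Let $\Delta a=a(\mathbf M)-a(\mathbf Z(0))$, and define $\Delta b$ similarly. By (4.1),
$$\Delta a=\nabla a(\mathbf Z(0))\cdot(\mathbf M-\mathbf Z(0))+O(\ell^{14}/W).\tag{4.5}$$
Thus $\Delta a=O(\ell^7)$, and (4.2) gives $\mathbb E[\Delta a\mid\mathcal F_0]=O(\ell^{14}/W)$.

Let $x$ be the point held by $v$ at time $0$, and put $S=\sigma(v,x)\mathbf 1_{\{x\text{ dies by time }T\}}$. This variable is $\mathcal F_T$-measurable. For $u\ne v$, the variable $M_u$ does not depend on $\sigma(v,x)$, so $\mathbb E[S(M_u-Z_u(0))\mid\mathcal F_0]=0$. The coefficient of $M_v-Z_v(0)$ in (4.5) is $1+o(1)$. Lemma 3.1(b) and the Cauchy–Schwarz inequality now give
$$\mathbb E[(\Delta a)^2\mid\mathcal F_0]\ge\mathbb E[S\,\Delta a\mid\mathcal F_0]^2\ge\ell^{-36}/2.$$
The same estimates hold for $\Delta b$.

The Hessian of $g$ is the diagonal matrix with entries $(a+b)^{p-1}\theta''(a)$ and $(a+b)^{p-1}\theta''(b)$, plus a matrix with entries $O(W^{p-2})$. We have $\theta''<0$ everywhere, and $\theta''\le-1/(9R)$ on $(-\infty,2R]$. Taylor's formula yields
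$$\mathbb E[f(\mathbf M)-f(\mathbf Z(0))\mid\mathcal F_0]\le C\ell^{14}W^{p-2}-\frac{c\,W^{p-1}}{R\,\ell^{36}}\mathbf 1_{\{\min(a_v,b_v)\le R\}}.\tag{4.6}$$

Sum (4.4) and (4.6) over the large nodes, take expectations, and use (4.3). The negligible errors are absorbed by the term $m^{p-1}n$. ∎

### 4.4 Proof of Theorem 1.2

Set
$$\Phi_j=\mathbb E\sum_{|v|=j}W_v^2.$$
We first show that crowded nodes contribute little to this sum. Apply Proposition 4.3 with $p=3$ and $R=r$. Since $\sum_{|v|=j}W_v\le n$, we obtain
$$\mathbb E\sum_{|v|=j}W_v^2\mathbf 1_{\{v\text{ thin}\}}\le r^{12}n\qquad(j\le J).$$
The squared masses of the descendants of $u$ at any one depth sum to at most $W_u^2$. Summing over the possible depths of a thin ancestor gives
$$\mathbb E\sum_{|v|=j}W_v^2\mathbf 1_{\{v\text{ crowded}\}}\le(J+1)r^{12}n\le r^{13}n.$$
Proposition 4.3 with $p=4$ now shows that, for all $R\ge r$,
$$\mathbb E\sum_{|v|=j}W_v^3\mathbf 1_{\{\min(a_v,b_v)\le R\}}\le CR\,\ell^{66}(\Phi_j+r^{17}n).\tag{4.7}$$

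Put $\delta=\ell^{-68}$, and call $v$ *lopsided* if $\min(a_v,b_v)\le\delta W_v$. The nodes with $\delta W_v\le r$ contribute at most $rn/\delta$ to $\Phi_j$. Group the other lopsided nodes by the value $R\in\{2r,4r,8r,\dots\}$ for which $R/2<\delta W_v\le R$. There are at most $\ell$ groups, and in each of them $W_v^2\le2\delta W_v^3/R$. By (4.7),
$$\mathbb E\sum_{|v|=j}W_v^2\mathbf 1_{\{v\text{ lopsided}\}}\le C\delta\ell^{67}(\Phi_j+r^{17}n)+\frac{rn}{\delta}\le\frac{\Phi_j}2+r^{17}n.$$

Every node satisfies $W_{v0}^2+W_{v1}^2\le W_v^2-2a_vb_v$. If $v$ is not lopsided, then $2a_vb_v\ge\delta W_v^2$. Therefore
$$\Phi_{j+1}\le(1-\delta/2)\,\Phi_j+\delta r^{17}n.$$
Since $\Phi_0\le n^2$ and $\delta J\ge\ell$, it follows that $\Phi_J\le3r^{17}n$.

Finally, let $N_v$ be the number of points in the subtree of $v$ at time $-2T$, and let $N$ be the total number of points. The sum of the depths is at most $JN+\sum_{|v|=J}N_v^2$. By (G1), $N_v\le2W_v+\ell$, so $N_v^2\le4W_v^2+2\ell W_v+\ell N_v$. Consequently,
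$$\mathbb E[I_n]\le(J+3\ell)\,n+4\Phi_J+o(1)=O(r^{17}n).$$
As $r=(\log n)^{154}$, this proves the theorem. ∎

**Remark 4.4.** Suppose that the tree starts empty at time $0$. The proof of Theorem 1.1 uses only the preceding $6n^2+1$ units of time, so its conclusion holds at every time $t\ge7n^2$. In the proof of Theorem 1.2, stationarity of the tree enters only through (4.3). If the window is centred at a uniform time in $[t,2t]$, with $t\ge n^4$, that identity holds up to an error $O(T)$, which is absorbed by $m^{p-1}n$. The polylogarithmic bound therefore also holds on average over $[t,2t]$.
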